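\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\qe}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\begin{center}
\begin{Large}
Discrete mKdV and Discrete Sine-Gordon Flows on\\ Closed Discrete Space Curves
\end{Large}
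\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the discrete mKdV and discrete sine-Gordon deformations of Inoguchi, Kajiwara, Matsuura
and Ohta on closed discrete space curves with constant torsion and signed curvature. A polynomial
computed from the initial curve decides which step sizes keep the curve closed for all times. We
prove a converse of the deformation theorem: under an explicit nondegeneracy assumption, two closed
curves are joined by finitely many regular steps if and only if two polynomial invariants agree.
For equilateral curves (Kaleidocycles) with any number $N\ge6$ of edges, we determine the exact
range of the torsion angle. At the critical angle the configuration space is a circle, and any two
of its curves are related by at most one step. This proves the conjecture that M\"obius
Kaleidocycles have a single degree of freedom.
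\end{abstract}

\section{Introduction}

Many integrable equations describe motions of curves. The modified KdV (mKdV) and sine-Gordon
equations move a space curve of constant torsion without changing its arc-length or its torsion. In
the second case the curve sweeps out a surface of constant negative curvature (a $K$-surface), and
such surfaces have a well-developed discrete theory \cite{BP}.

The fully discrete motion of curves was constructed by Inoguchi, Kajiwara, Matsuura and Ohta
\cite{IKMO}. Each vertex of a polygon with constant torsion moves by a common distance in its
osculating plane. The edge lengths are preserved, and so is the torsion if a sign condition holds at
that step. The motion is then governed by the discrete mKdV or the discrete sine-Gordon equation
\cite[Theorem 6.2]{IKMO}. That theorem does not say when a closed curve stays closed, or which
curves can be reached from a given one. For related transformations it is known that closed
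transforms correspond to eigenvectors of a monodromy matrix whose trace is conserved
\cite{CI,CLO,PSW,TT}. For the recutting of plane polygons, Izosimov \cite{Iz} showed that generic
level sets of the conserved quantities are finite unions of tori.

Closed equilateral polygons with constant torsion are the centre lines of the linkages called
Kaleidocycles. Kaji, Kajiwara and Park \cite{KKP} treated them by giving the curvature a sign. A
Kaleidocycle with $N$ hinges is expected to have $N-6$ degrees of freedom. However, the numerical
studies \cite{Kaji,SF} indicate that the anti-oriented ones exist only above a critical torsion
angle, and that at this angle there is exactly one degree of freedom for every $N$. These linkages
are the \emph{M\"obius Kaleidocycles}. Kaji, Kajiwara and Shigetomi \cite{KKS} used theta functions
to prove that, for each $N\ge6$ and \emph{some} torsion angle, the configuration space
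\emph{contains} a circle. They record the single degree of freedom as a conjecture.

This paper extends the deformation theorem of \cite{IKMO} to closed curves with signed curvature
and proves two converses. Theorem \ref{thm:orbit} identifies the curves that can be reached from a
given one. It allows arbitrary edge lengths, disconnected level sets and singular spectral curves.
Theorem \ref{thm:kaleido} establishes the ranges of the torsion angle predicted in \cite{Kaji}. It
also shows that at the critical angle the \emph{whole} configuration space is one circle, on which
every isoperimetric torsion-preserving deformation is a single discrete mKdV or sine-Gordon step.

Section 2 collects the facts on quaternionic polynomials that we need. Section 3 introduces closed
curves and their monodromy. The main results are stated in Section 4 and proved in Section 5.
Section 6 gives the consequence for discrete $K$-surfaces. A lemma on real algebraic curves is
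proved in the Appendix.

\section{Quaternionic Polynomials}

We identify $\R^3$ with the imaginary quaternions, with basis $\qi,\qj,\qk$. A quaternion $q\ne0$
defines the rotation $x\mapsto qxq^{-1}$. Thus $e^{\qi\theta/2}$ and $e^{\qk\theta/2}$ define the
rotations $R_1(\theta)$ and $R_3(\theta)$ about the first and third axes. Let $z$ be a central
indeterminate. For $X\in\mathbb H[z]$, the conjugate $X^*$ and the parts $\re X$, $\im X$ are taken
coefficientwise. The norm $|X|^2=XX^*\in\R[z]$ is multiplicative. Its degree, and its order of
vanishing at any real point, are twice those of $X$. We put
\[
\K=\R+\R\qk,\qquad s=z^2,\qquad t=-z\qi,\qquad \A=\K[s]+\K[s]\,t .
\]
Then $t^2=-s$ and $tu=u^*t$ for $u\in\K$. The algebra $\A$ and the space $\A\qi$ are the
eigenspaces of the automorphism $X(z)\mapsto\qk X(-z)\qk^{-1}$ for the eigenvalues $+1$ and $-1$. We
call this eigenvalue the \emph{parity}. On real polynomials it is the usual parity.

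For $b>0$ and $w\in\R/2\pi\Z$ we put
\[
\chi_b=1+b^2s,\qquad \ell(w)=\R e^{\qk w/2},\qquad
\Lambda_b(w)=1+be^{\qk w}t=e^{\qk w/2}(1+bt)e^{-\qk w/2}.
\]
An element $X=x_0(s)+x_1(s)t\in\A$ acts on the real plane $\K$ by
\[
[X]_b\,\zeta=x_0(-b^{-2})\,\zeta+b^{-1}x_1(-b^{-2})\,\zeta^* .
\]
The next proposition is a form of the known factorization theory of quaternionic polynomials
\cite{HSS,Iz}.

\begin{prop}\label{prop:alg}\hfill
\begin{enumerate}
\item The map $X\mapsto[X]_b$ is a homomorphism of $\A$ onto $\mathrm{End}_\R(\K)$ with kernel
$\chi_b\A$. The trace and determinant of $[X]_b$ are the values of $2\re X$ and $|X|^2$ at
$s=-b^{-2}$.
\item We have $X\in\Lambda_b(w)\A$ if and only if the image of $[X]_b$ lies in $\ell(w)$.
\item If $X\in\A$ and $|X|^2=\chi_{a_0}\cdots\chi_{a_{N-1}}$, then
$X=\Lambda_{a_0}(\theta_0)\cdots\Lambda_{a_{N-1}}(\theta_{N-1})\,u$ with $u\in\K$, $|u|=1$. The
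factors are unique if $X$ has no nonconstant factor in $\R[z]$.
\end{enumerate}
\end{prop}

\begin{proof}
The defining relations of $\A$ are respected, and every real endomorphism of $\K$ is uniquely of
the form $\zeta\mapsto\alpha\zeta+\beta\zeta^*$, with trace $2\re\alpha$ and determinant
$|\alpha|^2-|\beta|^2$. This gives (1). The right ideal $\Lambda_b(w)\A$ contains the kernel, since
$|\Lambda_b(w)|^2=\chi_b$, and $[\Lambda_b(w)]_b$ is twice the orthogonal projection onto $\ell(w)$.
This gives (2). In (3), the map $[X]_{a_0}$ is singular, so its image lies in a line
$\ell(\theta_0)$. The line is unique unless $\chi_{a_0}$ divides $X$. We split off
$\Lambda_{a_0}(\theta_0)$ and use induction.
\end{proof}

\section{Closed Discrete Space Curves}

We fix the torsion $\lambda>0$ and a sequence $a_n>0$. Negative torsion reduces to this case by a
reflection. As in \cite{IKMO}, the edge lengths and torsion angles are
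\[
\epsilon_n=\frac{a_n}{1+a_n^2z_0^2},\qquad \nu_{n+1}=2\arctan(a_nz_0),\qquad z_0=\frac\lambda2,
\]
so that $\sin\nu_{n+1}/\epsilon_n=\lambda$.

\begin{defn}[cf.\ \cite{IKMO,KKP}]\hfill
\begin{enumerate}
\item A \emph{framed curve} consists of points $\gamma_n\in\R^3$ and frames
$\varPhi_n=[\bm T_n,\bm N_n,\bm B_n]\in\mathrm{SO}(3)$, $n\in\Z$, such that
\[
\gamma_{n+1}=\gamma_n+\epsilon_n\bm T_n,\qquad
\varPhi_{n+1}=\varPhi_nR_1(-\nu_{n+1})R_3(\kappa_{n+1}),\qquad \kappa_n\in\R/2\pi\Z .
\]
Its \emph{flip} has the same points, the frames $\varPhi_nR_1(\pi)$ and the curvature $-\kappa_n$.
\item Let $a_{n+N}=a_n$ and $\sigma=\pm1$. The curve is \emph{closed with sign $\sigma$} if
$\gamma_{n+N}=\gamma_n$ and $\bm B_{n+N}=\sigma\bm B_n$ for all $n$. Then
$\kappa_{n+N}=\sigma\kappa_n$. The \emph{configuration space}
$\Cf^\sigma\subset(\R/2\pi\Z)^N$ is the compact set of the data
$\kappa=(\kappa_1,\dots,\kappa_N)$ of such curves.
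\end{enumerate}
\end{defn}

A point of $\Cf^\sigma$ is a closed framed curve up to orientation-preserving rigid motions. The
curve is called oriented if $\sigma=1$ and anti-oriented if $\sigma=-1$. The curves of \cite{IKMO}
are the framed curves with all $\kappa_n\in(0,\pi)$, a condition that no anti-oriented curve
satisfies.

Put $L_n=(1+a_nt)e^{\qk\kappa_{n+1}/2}$, which is defined up to sign. Let $\phi_{n+1}=\phi_nL_n$ with
$\phi_0(z_0)\neq0$, and write $'=d/dz$. Since $-\im(L_n'L_n^{-1})(z_0)=\epsilon_n\qi$, the
Sym--Tafel formula
\begin{equation}\label{sym}
\gamma_n=-\im(\phi_n'\phi_n^{-1})(z_0),\qquad \varPhi_nx=\phi_n(z_0)\,x\,\phi_n(z_0)^{-1}
\end{equation}
gives a framed curve with curvature $\kappa_n$. Let $\qe=1$ if $\sigma=1$ and $\qe=\qi$ if
$\sigma=-1$. We define the \emph{monodromy} $P$, which has parity $\sigma$, and the associated
polynomials by
\[
P=\pm L_0\cdots L_{N-1}\qe,\qquad \Delta=\re P,\qquad V=\im P,
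\]
\[
\Pi=|P|^2=\chi_{a_0}\cdots\chi_{a_{N-1}},\qquad D=|V|^2=\Pi-\Delta^2 .
\]
For a closed curve, the sign of $P$ is chosen so that $\Delta(z_0)>0$. This is possible by (1) below.

\begin{prop}\label{prop:closed}\hfill
\begin{enumerate}
\item We have $\kappa\in\Cf^\sigma$ if and only if $D$ vanishes to order at least four at $z_0$.
\item Let $X\in\mathbb H[z]$ have parity $\sigma$ and norm $\Pi$. Then $X=\pm uPu^{-1}$, where
$u\in\K$ is a unit quaternion and $P$ is the monodromy of some $\kappa\in(\R/2\pi\Z)^N$. If $X$ has
no nonconstant factor in $\R[z]$, then $\kappa$ is unique.
\item A real polynomial $\Delta$ comes from a point of $\Cf^\sigma$ if and only if
\begin{equation}\label{convex}
\Delta(-z)=\sigma\Delta(z),\qquad |\Delta|\le\sqrt\Pi\ \text{ on }\R,\qquad
\Delta-\sqrt\Pi=O\big((z-z_0)^4\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Extend $\kappa$ by $\kappa_{n+N}=\sigma\kappa_n$ and take $\phi_0=1$. Then
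$\phi_{n+N}=\pm P\phi_n\qe^{-1}$. By \eqref{sym}, the shift $n\mapsto n+N$ acts as the rigid motion
with rotation $P(z_0)$ and translation $-\im(P'P^{-1})(z_0)$, followed by the flip if $\sigma=-1$.
This motion is the identity exactly when $V(z_0)=V'(z_0)=0$.

(2) Factor $X\qe^{-1}$ by Proposition \ref{prop:alg}(3). Put $u=e^{\qk\theta_0/2}$ and
$\kappa_n=\theta_n-\theta_{n-1}$ for $n<N$. The constant factor then determines $\kappa_N$. This
rewriting is reversible, so uniqueness also carries over.

(3) The conditions are necessary by (1). Conversely, they make $D=\Pi-\Delta^2$ a polynomial in $s$
that is nonnegative for $s\ge0$. It is therefore a nonnegative constant times a product of factors
$s+\alpha$ with $\alpha\ge0$ and factors
\[
(s-\alpha)^2+\beta^2=(s-r)^2+2(r-\alpha)s,\qquad r=\sqrt{\alpha^2+\beta^2}.
\]
The polynomials $G^2+sH^2$ with $G,H\in\R[s]$ are closed under multiplication, so $D=G^2+sH^2$. Now
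apply (2) and (1) to $X=\Delta+G\qk+Ht$ if $\sigma=1$, and to $X=\Delta+G\qi+zH\qk$ if $\sigma=-1$.
\end{proof}

The completion argument in (3) is the one used for composite pulses in quantum signal processing
\cite{LYC}. Its use here is that the nonlinear closing equations are replaced by the conditions
\eqref{convex}, which are convex in $\Delta$.

\section{Discrete Isoperimetric Deformation of Closed Curves}

Let $b>0$, and let $w_n\in\R/2\pi\Z$ satisfy
\begin{equation}\label{rec}
a_n\sin\frac{v_n+w_n}{2}=b\sin\frac{v_n-w_n}{2},\qquad v_n=w_{n+1}+\kappa_{n+1}.
\end{equation}
If $b\ne a_n$ for all $n$, this reads $\tan\frac{v_n}2=\frac{b+a_n}{b-a_n}\tan\frac{w_n}2$, and
$w_0$ determines the solution. The following is \cite[Proposition 6.1]{IKMO} read in the signed
frame, where no sign condition is needed.

\begin{prop}\label{prop:step}
For every framed curve and every solution of \eqref{rec},
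\begin{align*}
\overline\gamma_n&=\gamma_n+\frac{b}{1+b^2z_0^2}\,(\cos w_n\bm T_n+\sin w_n\bm N_n),\\
\overline\varPhi_n&=\varPhi_nR_3(w_n)R_1(-2\arctan bz_0)R_3(v_n)
\end{align*}
is a framed curve with the same edge lengths and torsion angles, and
$\overline\kappa_{n+1}=v_{n+1}-w_n$. The sequence $\pi-v_n$ solves \eqref{rec} for the new curve and
leads back to the original one.
\end{prop}

We call this deformation an \emph{mKdV step}, and its composition with the flip a \emph{sine-Gordon
step}. For successive steps, comparing the two expressions for $\kappa^{m+1}_{n+1}$ gives
\[
w^{m+1}_{n+1}\mp w^m_n=v^{m+1}_n\mp v^m_{n+1}.
\]
These are the discrete mKdV equation (upper signs) and the discrete sine-Gordon equation (lower
signs) of \cite{IKMO}, according to the type of the $m$-th step.

A step on a closed curve is \emph{closed} if $\overline\gamma_{n+N}=\overline\gamma_n$ for all $n$.
For $\kappa\in\Cf^\sigma$ we put
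\[
\mathcal D(b)=-\sigma D\big|_{s=-b^{-2}},\qquad
\mathcal B=\{\,b>0:\ \mathcal D(b)>0,\ b\ne a_n\text{ for all }n\,\}.
\]
A closed step with $b\in\mathcal B$ is called \emph{regular}. Finally, $\rho\in\R[z]$ denotes the
monic greatest common divisor of the three components of $V$, with $\rho=0$ if $V=0$.

\begin{prop}\label{prop:flow}
Let $\kappa\in\Cf^\sigma$.
\begin{enumerate}
\item (Closing condition) Let $b\ne a_n$ for all $n$. Exactly two values of $w_0$ give a closed step
if $\mathcal D(b)>0$, and none does if $\mathcal D(b)<0$. If $\mathcal D(b)=0$, either one value or
every value does.
\item (Conservation) A closed step leads to a point of $\Cf^\sigma$ with the same $\Delta$. A regular
step also preserves $\rho$.
\item (Existence for all times) For any sequence $b_m\in\mathcal B$, and any choice of the type of
each step, the deformation by closed steps continues for all $m$.
\item (Available parameters) The set $\mathcal B$ contains every $b>0$ with
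$\sigma\prod_{n=0}^{N-1}(b^2-a_n^2)<0$. If $a_n=a$ for all $n$, then
\begin{equation}\label{Da}
\mathcal D(a)=4^{N-1}\prod_{n=1}^N\cos^2\frac{\kappa_n}{2}.
\end{equation}
In that case $\mathcal B$ contains all $b\neq a$ near $a$, provided that no $\kappa_n$ equals $\pi$.
\end{enumerate}
\end{prop}

The proof uses the monodromy argument of \cite{CI,PSW,TT}. Our first main result says that $\Delta$
and $\rho$ are the only obstructions to joining two curves.

\begin{thm}\label{thm:orbit}
Let $\kappa,\tilde\kappa\in\Cf^\sigma$. Assume for $\kappa$ that $\mathcal B\ne\emptyset$ and that
$\Delta$ and $\rho$ are coprime. Then $\tilde\kappa$ is obtained from $\kappa$ by finitely many
regular mKdV and sine-Gordon steps if and only if
\[
\tilde\Delta=\Delta,\qquad \tilde\rho=\rho .
\]
The assumptions hold in each of the following cases.
\begin{enumerate}
\item The curve is equilateral and no $\kappa_n$ equals $\pi$.
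\item All non-real zeros of $D(z)$ are simple. In this case $\tilde\Delta=\Delta$ already implies
$\tilde\rho=\rho$.
\end{enumerate}
\end{thm}

Now let all $a_n$ be equal. By scaling, $\Cf^\sigma$ depends only on $N$ and on the torsion angle
$\nu\in(0,\pi)$, and we write $\Cf^\sigma_N(\nu)$. We recall a fact on Shabat polynomials
\cite[Section 2.2]{LZ}. Let $f$ be a complex polynomial of degree $N$ whose critical values lie in
$\{0,1\}$. Then $f^{-1}([0,1])$ is a plane tree with $N$ edges. Its vertices are the zeros of $f$ and
of $1-f$, which form its two colours, and their valencies are the multiplicities. Two such polynomials
with isomorphic bicoloured plane trees differ by an affine change of the variable.

\begin{thm}\label{thm:kaleido}
If $N\le5$, then $\Cf^-_N(\nu)$ is empty. For each $N\ge6$ there is an angle $\nu_N\in(0,\pi/2]$
with the following properties.
\begin{enumerate}
\item (Range of the torsion angle) The space $\Cf^\sigma_N(\nu)$ is nonempty exactly in these cases:
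\[
\begin{array}{c|cc}
 & N\text{ odd} & N\text{ even}\\ \hline
\sigma=-1 & \nu_N\le\nu<\pi & \nu_N\le\nu\le\pi-\nu_N\\
\sigma=+1 & 0<\nu\le\pi-\nu_N & 0<\nu<\pi
\end{array}
\]
\item (The critical angle) Consider the plane tree formed by four paths with $1$, $2$, $N-5$ and $2$
edges, which leave a common centre in this cyclic order. Normalize its Shabat polynomial so that the
first and third paths end at $1$ and $-1$. Then the centre is $\cos\nu_N$.
\item (Single degree of freedom) The space $\Cf^-_N(\nu_N)$ is an analytically embedded circle. It is
one periodic orbit of the semi-discrete mKdV equation
\begin{equation}\label{sd}
\dot\kappa_n=\tan\frac{\kappa_{n+1}}2-\tan\frac{\kappa_{n-1}}2 .
\end{equation}
\item (Completeness of the discrete deformation) If $\kappa,\tilde\kappa\in\Cf^-_N(\nu_N)$ and
$\tilde\kappa\ne\pm\kappa$, then one closed mKdV or sine-Gordon step leads from $\kappa$ to
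$\tilde\kappa$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:sym}\hfill
\begin{enumerate}
\item Replacing $\varPhi_n$ by $\varPhi_nR_1(n\pi)$ changes $\nu$ to $\nu-\pi$, and a reflection then
changes it to $\pi-\nu$. This identifies $\Cf^\sigma_N(\nu)$ with
$\Cf_N^{(-1)^N\sigma}(\pi-\nu)$, as noted in \cite{Kaji}. Hence the configuration spaces at the
endpoints $\pi-\nu_N$ of the table are circles too.
\item We have $\nu_6=\pi/2$. Section \ref{sec:range} shows that $\cos\nu_7=1-2/y^2$, where $y$ is the
real root of $5y^3-20y^2+29y-16$. This agrees with the numerical value $0.2954$ in \cite{Kaji}.
\item As in \cite{KKP,KKS}, self-intersections are allowed. The observations of \cite{Kaji} on the
number of half-twists, on energies and on the limit $N\to\infty$ are not addressed here.
\end{enumerate}
\end{rem}

\section{Proof of Main Results}

\subsection{Proof of Propositions \ref{prop:step} and \ref{prop:flow}}\label{sec:flow}

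We drop the index $n$ and consider the identity
\[
(1+at)e^{\qk v/2}(1+bt)e^{\qk w/2}=e^{\qk w/2}(1+bt)e^{\qk v/2}(1+at).
\]
The coefficients of $1$ and $t^2$ always agree. Those of $t$ are
$ae^{-\qk(v+w)/2}+be^{\qk(v-w)/2}$ and its conjugate, so they agree exactly when \eqref{rec} holds.
Therefore
\begin{equation}\label{lax}
L_nM_{n+1}=\pm M_n\overline L_n,\qquad
M_n=e^{\qk w_n/2}(1+bt)e^{\qk v_n/2}=\Lambda_b(w_n)e^{\qk(w_n+v_n)/2},
\end{equation}
where $\overline L_n$ is formed with $\overline\kappa_{n+1}=v_{n+1}-w_n$. Applying \eqref{sym} to
$\phi_nM_n$ gives the stated $\overline\gamma_n$ and $\overline\varPhi_n$. For
$\overline w_n=\pi-v_n$ we get $\overline v_n=\pi-w_n$. Then \eqref{rec} holds and
$M_n\overline M_n=\pm\chi_b$ is real. This proves Proposition \ref{prop:step}.

Now let $\kappa\in\Cf^\sigma$. Put $\hat P=P$ if $\sigma=1$, and
$\hat P=zP=\pm L_0\cdots L_{N-1}t$ if $\sigma=-1$. In both cases $\hat P\in\A$. A step is closed
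exactly when $w_{n+N}=\sigma w_n$ for all $n$. The sequence $\sigma w_{n+N}$ also solves
\eqref{rec}, so for $b\notin\{a_n\}$ the condition reduces to $w_N=\sigma w_0$. We have
\[
[L_n]_b\,e^{\qk w_{n+1}/2}=\pm\Big(e^{\qk v_n/2}+\frac{a_n}{b}e^{-\qk v_n/2}\Big),
\]
so \eqref{rec} says that $[L_n]_b\,\ell(w_{n+1})\subset\ell(w_n)$. Also $[t]_b\,\ell(w)=\ell(-w)$.
Hence $[\hat P]_b\,\ell(\sigma w_N)\subset\ell(w_0)$. Thus a closed step gives an invariant line
$\ell(w_0)$ of $[\hat P]_b$. For $b\notin\{a_n\}$ the map $[\hat P]_b$ is invertible, and conversely
every invariant line gives a closed step. By Proposition \ref{prop:alg}(1),
\begin{equation}\label{disc}
\tfrac14\big(\tr[\hat P]_b\big)^2-\det[\hat P]_b=-|\im\hat P|^2\big|_{s=-b^{-2}}
=b^{\sigma-1}\,\mathcal D(b).
\end{equation}
This proves (1).

For a closed mKdV step we have $\overline\kappa_{n+N}=\sigma\overline\kappa_n$ and
$M_N=\pm\qe M_0\qe^{-1}$. By \eqref{lax}, the new monodromy is
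\begin{equation}\label{conj}
\overline P=M_0^{-1}PM_0 .
\end{equation}
So $\overline\Delta=\Delta$, and $\overline\kappa\in\Cf^\sigma$ by Proposition \ref{prop:closed}(1).
Moreover $\chi_b\overline V=M_0^*VM_0$, so $\rho$ divides $\chi_b\overline\rho$. If
$\mathcal D(b)\ne0$, then $\chi_b$ is coprime to $D$ and hence to $\rho$, so $\rho$ divides
$\overline\rho$. The reverse step gives $\rho=\overline\rho$. The flip replaces $P$ by
$\qi^{-1}P\qi$ and changes neither $\Delta$ nor $\rho$. This proves (2). Since $\mathcal B$ depends
only on $\Delta$, (3) follows.

The first condition in (4) says that $\det[\hat P]_b<0$. In the equilateral case
$[L_n]_a\zeta=\pm2\re(e^{\qk\kappa_{n+1}/2}\zeta)$. So $[\hat P]_a$ has its image in $\R$, and its
trace is $\pm a^{(\sigma-1)/2}\,2^N\prod\cos(\kappa_n/2)$. Now \eqref{disc} gives \eqref{Da}. \qed

\subsection{Proof of Theorem \ref{thm:orbit}}

Necessity is Proposition \ref{prop:flow}(2). Assume that $\tilde\Delta=\Delta$ and $\tilde\rho=\rho$.
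We shall find $X\in\A$ with $PX=X\tilde P$ whose linear factors are all steps. The use of an ideal
of such intertwiners is modelled on Venkov's treatment of sums of three squares; see \cite{EMV}.

\subsubsection{The Module of Intertwiners}

The algebra $\A$ is free over $R=\R[s]$, with basis $1,\qk,t,\qk t$. Write $\im\hat P=\rho_0Q$, where
$\rho_0\in R$ is monic and
\[
Q=q_1\qk+q_2t+q_3\qk t,\qquad \gcd(q_1,q_2,q_3)=1 .
\]
Here $\rho_0$ is the largest polynomial in $s$ that divides $\rho$ (if $\sigma=1$) or $z\rho$ (if
$\sigma=-1$). So $\tilde\kappa$ gives the same $\rho_0$, and an element $\tilde Q$ with
\[
Q^2=\tilde Q^2=-E,\qquad E=q_1^2+s(q_2^2+q_3^2).
\]
Since the $q_j$ are coprime, $E>0$ for $s>0$, and $s=0$ is not a multiple root of $E$. By
\eqref{disc}, the numbers $-b^{-2}$ with $b\in\mathcal B$ form the set $\{E<0\}$ with finitely many
points removed. In particular $E$ takes both signs. We put
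\[
\mathcal O=R[Q]\cong R[y]/(y^2+E),\qquad \mathcal I=\{Y\in\A:\ QY=Y\tilde Q\}.
\]
Then $\mathcal I$ is a left $\mathcal O$-module, and $PY=Y\tilde P$ for all $Y\in\mathcal I$.

\begin{lem}\label{lem:local}
For every finite set $Z\subset\C\setminus\{0\}$ there is a nonzero $Y\in\mathcal I$ such that
$|Y|^2\in\R[s]$ has no root in $Z$.
\end{lem}

\begin{proof}
We may assume $Z\ne\emptyset$. For all $W\in\A$ we have $QW+W\tilde Q\in\mathcal I$. Fix $s_1\in Z$.
Setting $s=s_1$ and extending scalars to $\C$ turns $\A$ into the algebra of complex $2\times2$
matrices, and the norm into the determinant. There $Q$ and $\tilde Q$ are nonzero traceless matrices
with the same determinant, so $\tilde Q=C^{-1}QC$ for some invertible $C$. Choose a traceless $W_1$
with $\tr(QW_1)=1$. For $W=W_1C$ we get
\[
QW+W\tilde Q=(QW_1+W_1Q)C=C .
\]
Hence $|QW+W\tilde Q|^2(s_1)$ is a nonzero quadratic form in the four coordinates of $W$. It
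remains to choose real constant coordinates outside finitely many quadrics.
\end{proof}

Take $Y_0\in\mathcal I$ as in the lemma, with $Z$ the set of multiple roots of $E$. The centralizer
of $Q$ in the division algebra $\A\otimes_R\R(s)$ is the fraction field $\mathcal F$ of $\mathcal O$.
Therefore
\[
\mathfrak c=\mathcal IY_0^{-1}=\{\xi\in\mathcal F:\ \xi Y_0\in\A\}
\]
is a fractional ideal of $\mathcal O$. Let $\mathfrak q$ be the prime of $R$ belonging to a multiple
root of $E$. Then $Y_0$ is a unit of the localization $\A_{\mathfrak q}$. Since the $q_j$ are
coprime,
\[
\mathfrak c_{\mathfrak q}=\mathcal F\cap\A_{\mathfrak q}=\mathcal O_{\mathfrak q}.
\]
All singular points of the curve $y^2+E=0$ lie over such primes. So $\mathfrak c$ is a product of
integer powers of maximal ideals of nonsingular points.

We apply Lemma \ref{lem:pic} to the set of real points with $s=-b^{-2}$, $b\in\mathcal B$. It gives
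$\xi\in\mathcal F$ with $\xi\mathcal O=\mathfrak b\mathfrak c$, where $\mathfrak b$ is a product of
maximal ideals of such points. Thus $\mathfrak b$ contains a product
$\chi=\chi_{b_1}\cdots\chi_{b_k}$ with all $b_j\in\mathcal B$. Put $X=\xi Y_0\in\mathcal I$. Every
$Y\in\mathcal I$ satisfies $\chi Y\in\mathfrak b\mathfrak cY_0=\mathcal OX$, so $|X|^2$ divides
$\chi^2|Y|^2$. By Lemma \ref{lem:local}, every nonzero root of $|X|^2$ is one of the $-b_j^{-2}$.

\subsubsection{Factorization into Steps}

Suppose that $\chi_b$ divides $|X|^2$, where $b\in\mathcal B$. If $[X]_b=0$, we divide $X$ by
$\chi_b$. Otherwise the image of $[X]_b$ is a line $\ell(w_0)$. It is invariant under $[\hat P]_b$,
because $PX=X\tilde P$, and so it defines a regular step. By Proposition \ref{prop:alg}(2) we have
$X=M_0X_1$ with $X_1\in\A$, and \eqref{conj} gives $\overline PX_1=X_1\tilde P$. In either case the
degree of the intertwiner drops, and $\mathcal B$ is unchanged.

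After finitely many repetitions we reach a curve $\kappa'$ and an intertwiner whose norm is a
constant times $s^l$. Comparing its degree with its order at $z=0$, we see that it equals $ut^l$
with $u\in\K$. Since $\Delta$ and $\rho$ are coprime, $\tilde P$ has no nonconstant real factor.
Proposition \ref{prop:closed}(2) now gives $\tilde\kappa=(-1)^l\kappa'$. If $l$ is odd, we make the
last step a sine-Gordon step. If there was no step, we first insert a regular step and its reverse.

It remains to check the two cases. In case (1), $\mathcal D(a)>0$ by \eqref{Da}. So
$\mathcal B\ne\emptyset$, and $D$ is coprime to $\Pi=\chi_a^N$. A common factor of $\Delta$ and
$\rho$ would divide both $D$ and $\Pi$, so there is none. In case (2), $\rho^2$ divides $D$, so
$\rho$ has only real zeros. Their orders are half those of $D$. Thus $\Delta$ determines $\rho$, and
$\rho$ is coprime to $\Pi$ and hence to $\Delta$. Finally $\mathcal D(a_0)\ge0$ by \eqref{disc}, and
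if $\mathcal D(a_0)=0$ then $\mathcal D$ changes sign at $a_0$. So $\mathcal B\ne\emptyset$. \qed

\subsection{Proof of Theorem \ref{thm:kaleido}}

\subsubsection{An Extremal Problem}\label{sec:range}

Let $a_n=1$ and $\sigma=-1$. For $0\le x\le\pi$ we put
\[
z=\tan\frac x2,\qquad c=\cos x,\qquad c_0=\cos\nu,\qquad d=\lceil N/2\rceil,\qquad
F(x)=\cos^N\frac x2\ \Delta\Big(\tan\frac x2\Big).
\]
The odd polynomials $\Delta$ of degree at most $N$ correspond bijectively to the functions
$F=\omega(x)p(c)$, where $p$ is a polynomial of degree at most $d-1$. The weight $\omega$ and the form
of the derivative are as follows, $q$ being a polynomial:
\[
\begin{array}{llll}
N\text{ even:} & \omega=\sin x, & dF/dx=q(c), & \deg q=\deg p+1\le d,\\[1mm]
N\text{ odd:} & \omega=\sin\frac x2, & dF/dx=\cos\frac x2\ q(c), & \deg q=\deg p\le d-1 .
\end{array}
\]
We call a pair $(\nu,F)$ \emph{admissible} if
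\[
|F|\le1\ \text{ on }[0,\pi],\qquad F(x)-1=O\big((x-\nu)^4\big).
\]
Let $S_N$ be the set of $\nu\in(0,\pi)$ that occur in admissible pairs. By Proposition
\ref{prop:closed}(3), $\Cf^-_N(\nu)\ne\emptyset$ if and only if $\nu\in S_N$. The functions $F$ with
$|F|\le1$ form a compact set in a finite-dimensional space, and $F(0)=0$. So $S_N$ is closed in
$(0,\pi)$ and bounded away from $0$. Clearly $S_N\subset S_{N+2}$. For even $N$, the substitution
$x\mapsto\pi-x$ preserves the problem.

For an admissible pair, $q$ is nonzero and has a zero of order at least three at $c_0$. This is
impossible for $N\le5$. For $N=6$, $q$ is a multiple of $(c-c_0)^3$, and $\int_0^\pi q\,dx=F(\pi)=0$
gives $c_0^3+\frac32c_0=0$. So the only admissible pair is $\nu=\pi/2$,
$F=\frac12(3\sin x-\sin^3x)$. For $N=7$, integration gives
\[
F=\psi\Big(\frac{\sin(x/2)}{\sin(\nu/2)}\Big),\qquad \psi(y)=\frac{35y-35y^3+21y^5-5y^7}{16}.
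\]
We have $\psi'=\frac{35}{16}(1-y^2)^3$ and $16(\psi+1)=-(y+1)^4(5y^3-20y^2+29y-16)$. Hence
$S_7=[\nu_7,\pi)$, with $\nu_7$ as in Remark \ref{rem:sym}. In particular $S_N\neq\emptyset$ for all
$N\ge6$, and we define
\[
\nu_N=\min S_N .
\]

Let $(\nu,F)$ be admissible, and let $2k\ge4$ be the order of the zero of $F-1$ at $\nu$. A
\emph{contact point} is a point $x\ne\nu$ with $|F(x)|=1$. Contact points in $(0,\pi)$ give zeros of
$q$, and $\pi$ can be a contact point only for odd $N$. As $q$ has a zero of order $2k-1$ at $c_0$,
\begin{equation}\label{count}
\text{the number of contact points is at most }d-2k+1 .
\end{equation}
We call the pair \emph{alternating} if it has $d-3$ contact points and the values of $F$ at these
points alternate in sign.

\begin{lem}\label{lem:interior}
Let $N\ge7$. If $(\nu,F)$ is admissible and not alternating, then $\nu$ is an interior point of
$S_N$.
\end{lem}

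\begin{proof}
We use Chebyshev's perturbation argument. Let $\Sigma$ be the set of contact points, together with
$\nu$ if $k\ge3$. If $\Sigma$ is empty, put $\eta=0$. Otherwise $F$ has at most $d-5$ sign changes
along $\Sigma$. For $k=2$ this follows from \eqref{count} and the hypothesis, and for $k\ge3$ it holds
because $|\Sigma|\le d-4$. So there is a polynomial $\eta$ of degree at most $d-5$ with
$\eta(c)F(x)>0$ on $\Sigma$. Put
\[
F_1=F-\varepsilon\,\omega(x)(c-c_0)^4\eta(c).
\]
For small $\varepsilon>0$ we claim that $F_1^{(4)}(\nu)<0$ and that $|F_1|<1$ except at $\nu$. Indeed,
the perturbation decreases $|F|$ on fixed neighbourhoods of the points of $\Sigma$, strictly except
at $\nu$. If $k\ge3$, it makes the fourth derivative at $\nu$ negative. If $k=2$, the fourth
derivative stays negative on a fixed neighbourhood of $\nu$. Outside these neighbourhoods $|F|$ is
bounded away from $1$.

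For $\nu'$ near $\nu$, let $\eta_1$ be the cubic Taylor polynomial of $(1-F_1)/\omega$, as a
function of $c$, at $c=\cos\nu'$. Since $d\ge4$, the function $F_2=F_1+\omega\eta_1(c)$ has the
required form, and $F_2-1=O((x-\nu')^4)$. As $\nu'\to\nu$ we have $\eta_1\to0$. So $F_2>0$ and
$F_2^{(4)}<0$ on a fixed interval around $\nu$, where Taylor's formula gives $F_2\le1$. Outside that
interval $|F_2|<1$. Hence $(\nu',F_2)$ is admissible.
\end{proof}

\subsubsection{Alternating Pairs and the Plane Tree}

Let $N\ge6$ and let $(\nu,F)$ be alternating. By \eqref{count}, $k=2$ and $q$ has the maximal degree.
Its roots are $c_0$, which is triple, and one simple root for each contact point in $(0,\pi)$. So $F$
is strictly monotone between neighbours in the set formed by $\nu$ and the contact points, and it
takes opposite values at them. If $\nu$ lay between two contact points, $F$ would equal $-1$ at both
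of its neighbours, contrary to alternation. Hence $\nu$ comes first or last.

For odd $N$ the point $\pi$ is a contact point, so $\nu$ comes first. For even $N$ the two cases are
exchanged by $x\mapsto\pi-x$. Assume from now on that $\nu$ comes first.

The function $f=F^2$ is a polynomial in $c$ of degree exactly $N$, and $df/dc$ is $-2pq$ for even $N$
and $-pq$ for odd $N$. Since $f=0$ at the roots of $p$ and $f=1$ at the roots of $q$, it is a Shabat
polynomial. Its tree contains the segment $[-1,1]$, and the monotonicity of $F$ gives the following
description.
\begin{itemize}
\item The segment $[c_0,1]$ is one edge, and $c_0$ has valency four.
\item The segment $[-1,c_0]$ has $2(d-3)+1$ edges for even $N$ and $2(d-3)$ edges for odd $N$. Both
numbers equal $N-5$. Its interior vertices have valency two.
\item The points $\pm1$ have valency one. Indeed $q(\pm1)\ne0$. Evaluating $dF/dx$ at $0$ gives
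$p(1)\ne0$. Evaluating $dF/dx$ (for even $N$) or $F$ (for odd $N$) at $\pi$ gives $p(-1)\ne0$.
\end{itemize}
The remaining four edges form two branches at $c_0$, which complex conjugation exchanges. Each is
therefore a path with two edges. So the tree is the one in part (2) of the theorem. In particular:
\begin{equation}\label{zeros}
\parbox{0.84\textwidth}{the zeros of $1-f$ are points of $(-1,1)$ of even order, possibly the point
$-1$, and one conjugate pair of simple non-real zeros.}
\end{equation}

Let $N\ge7$. The polynomials $f$ of two such pairs differ by an affine map. This map fixes the end
$1$ of the only branch with one edge, and the end $-1$ of the opposite branch. So it is the identity.
Thus there is at most one alternating pair $(\nu^*,F^*)$ in which $\nu^*$ comes first. It exists, by
Lemma \ref{lem:interior} applied at $\nu_N$. By the same lemma, the only possible boundary points of
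$S_N$ in $(0,\pi)$ are $\nu^*$ and, for even $N$, $\pi-\nu^*$.

For odd $N$ we have $S_N\supset S_7$, and so $S_N=[\nu^*,\pi)$. For even $N\ge8$ we claim that
$\nu^*<\pi/2$. Otherwise all roots of $q$ are nonpositive and one is negative. Then the nonzero
coefficients of $q$ have the same sign, and the two leading ones are nonzero. This contradicts
$\int_0^\pi q(\cos x)\,dx=0$. Since $S_N$ is compact and contains $\pi/2$, we get
$S_N=[\nu^*,\pi-\nu^*]$.

Hence $\nu_N=\nu^*$, and $F^*$ is the only admissible function at $\nu_N$. The pair found above for
$N=6$ is also unique and alternating. This proves (2) and the first row of (1). The case
$\sigma=1$ with odd $N$ follows from Remark \ref{rem:sym}(1). For $\sigma=1$ and even $N$, the
polynomial $\Delta=(1+z^2)^{N/2}$ satisfies \eqref{convex} for every $\nu$.

\subsubsection{The Critical Configuration Space}

All points of $\Cf=\Cf^-_N(\nu_N)$ have the same $\Delta$. We have $D=(1+s)^N(1-f(c))$ with
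$c=(1-s)/(1+s)$, and $D(0)=1$. Since $\deg f=N$, statement \eqref{zeros} gives
\[
D=r(s)^2\,(s^2+2\alpha s+\beta^2),\qquad \beta>|\alpha|,
\]
where $r$ is a real polynomial whose roots are all positive. In particular $D$ does not vanish at
$s=-1$. By \eqref{Da}, no $\kappa_n$ equals $\pi$ on $\Cf$. Also $D$ is coprime to $\Pi$, so a
polynomial with real part $\Delta$ and norm $\Pi$ has no nonconstant real factor.

All zeros of $r(z^2)$ are real and $|V|^2=D$, so $r(z^2)$ divides $V$. The quotient is imaginary, of
degree two and of parity $-1$. Hence it equals $(g_0+g_1s)\qi+hz\qk$ with $g_0,g_1\in\K$, $h\in\R$ and
$|g_1|=1$. Conjugation by a unit $u\in\K$ multiplies $g_0$ and $g_1$ by $u^2$. So $P$ is conjugate by
such a unit to exactly one polynomial of the form
\[
\Delta+rQ,\qquad Q=(g+s)\qi+hz\qk .
\]
The condition $|Q|^2=s^2+2\alpha s+\beta^2$ says that $(g,h)$ lies in
\[
\Gamma=\{(g,h)\in\K\times\R:\ |g|=\beta,\ \ h^2+2\re g=2\alpha\}.
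\]
By Proposition \ref{prop:closed}(1) and (2), the continuous map $\Cf\to\Gamma$ is bijective. As
$\Cf$ is compact, it is a homeomorphism. The inequality $\re g\le\alpha$ cuts out a proper closed arc
of the circle $|g|=\beta$, and $\Gamma$ consists of two copies of this arc joined at their ends.
Therefore $\Cf$ is a circle.

Put $\tau_n=\tan(\kappa_n/2)$. By \cite[Section 5]{IKMO}, equation \eqref{sd} is equivalent, for every
value of $x$, to $\dot L_n=L_nA_{n+1}-A_nL_n$, where
\[
2A_n=-\sin x\ \qi+\tau_n\sin x\ \qj+(\tau_n\cos x+\tau_{n+1})\,\qk .
\]
Since $A_N=\qi A_0\qi^{-1}$, we get $\dot P=PA_0-A_0P$. So $\Delta$ is conserved. The vector field
\eqref{sd} is analytic near $\Cf$, and its flow preserves $\Cf$.

At an equilibrium in $\Cf$ we would have $\kappa_{n+2}=\kappa_n$. For odd $N$, the relation
$\kappa_{n+N}=-\kappa_n$ then gives $\kappa_{n+1}=-\kappa_n$. For even $N$ it gives $\kappa_n=0$,
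because $\kappa_n\ne\pi$. In both cases $P=\pm(L_0\qi)^N$. So $V$ is a real polynomial multiple of
$\im(L_0\qi)$, which has degree at most one. Then $D$ is a square times a polynomial of degree at most
one in $s$, which contradicts its two simple non-real roots in $s$. Hence there is no equilibrium, and
the circle $\Cf$ is one periodic orbit. This proves (3).

Finally, let $\kappa,\tilde\kappa\in\Cf$ correspond to $(g,h),(\tilde g,\tilde h)\in\Gamma$. Since
$Q^2=\tilde Q^2$ is real, the element
\[
X=Q\qj+\qj\tilde Q=(g-\tilde g^*)\qk+(h-\tilde h)t
\]
satisfies $QX=X\tilde Q$. The flip of $\tilde\kappa$ corresponds to $(\tilde g^*,-\tilde h)$, and for
it the same formula gives $(g-\tilde g)\qk+(h+\tilde h)t$. If both elements vanished, then $g$ would
be real and $h=0$, which is impossible because $|\alpha|<\beta$. So, after flipping $\tilde\kappa$ if
necessary and multiplying by units of $\K$, we have
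\[
PX=X\tilde P,\qquad X=x_0+x_1t\ne0,\qquad x_0,x_1\in\K .
\]
If $x_0x_1=0$, then $\tilde\kappa=\pm\kappa$ by Proposition \ref{prop:closed}(2). Otherwise
$X=\Lambda_b(w_0)x_0$ with $b=|x_1|/|x_0|$, and the line $\ell(w_0)$ is invariant under
$[\hat P]_b$.

If $b\ne1$, this line comes from a closed step by Section \ref{sec:flow}. If $b=1$, there are exactly
two invariant lines, because $\mathcal D(1)>0$. They come from the closed steps $w_n=0$ and
$w_n=\pi-\kappa_n$, which give different lines because $\kappa_0\ne\pi$. In all cases \eqref{conj} and
Proposition \ref{prop:closed}(2) show that the mKdV step leads to $\tilde\kappa$. If $\tilde\kappa$
was flipped, we take the sine-Gordon step instead. This proves (4). \qed

\section{Relation to Discrete $K$-Surfaces}

A net $\gamma^m_n$ is a \emph{discrete $K$-surface} if each vertex is coplanar with its four
neighbours and opposite edges of each quadrilateral have equal length \cite{BP,IKMO}. Theorem
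\ref{thm:orbit} solves a boundary value problem for such nets.

\begin{prop}
Let $\gamma$ and $\tilde\gamma$ be closed curves as in Theorem \ref{thm:orbit}, with the same $\Delta$
and $\rho$. Then there are a discrete $K$-surface $(\Z/N\Z)\times\Z\to\R^3$, $(n,m)\mapsto\gamma^m_n$,
and an integer $m_0\ge0$ such that $\gamma^0=\gamma$ and $\gamma^{m_0}$ is congruent to
$\tilde\gamma$.
\end{prop}

\begin{proof}
Join the two curves by Theorem \ref{thm:orbit}, and continue in both directions by Proposition
\ref{prop:flow}(3). The reverse of a step is again a step. So all four neighbours of $\gamma^m_n$
lie in the plane through $\gamma^m_n$ orthogonal to $\bm B^m_n$. The edges in the two directions have
lengths $\epsilon_n$ and $b_m/(1+b_m^2z_0^2)$, which depend only on $n$ and only on $m$ respectively.
\end{proof}

\appendix
\section{Divisors Supported on Real Points}

For smooth curves, statements of the following kind are due to Roggero \cite{Ro} and Scheiderer
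\cite{Sch}. Monnier \cite{Mo} studied singular curves by means of generalized Jacobians. We prove the
version that we need.

\begin{lem}\label{lem:pic}
Let $E\in\R[s]$ take both signs, and let $\mathcal O=\R[s,y]/(y^2+E)$. Let $U$ be a set of
nonsingular real points of the curve $y^2+E=0$ which is invariant under $y\mapsto-y$ and omits only
finitely many real points. Let $\mathfrak c$ be a product of integer powers of maximal ideals of
nonsingular points. Then there is a product $\mathfrak b$ of maximal ideals of points of $U$ such that
$\mathfrak b\mathfrak c$ is principal.
\end{lem}

\begin{proof}
Write $E=e^2E_0$ with $E_0$ squarefree. Since $E$ changes sign, $E_0$ is not constant. So the curve is
irreducible over $\C$, and $U$ is infinite. Let $\mathcal Y$ be its smooth projective model, and let
$\mathfrak m$ be the divisor of zeros of $e$ on $\mathcal Y$. The normalization of $\mathcal O$ is
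$\mathcal O'=\R[s,y/e]$, and $\mathcal O=\R[s]+e\mathcal O'$. Hence a real rational function congruent
to $1$ modulo $\mathfrak m$ is a unit at every singular point.

We use Rosenlicht's theorem \cite[Chapter V]{Se}. The divisors of degree zero prime to $\mathfrak m$,
modulo the divisors of functions congruent to $1$ modulo $\mathfrak m$, form a connected commutative
algebraic group $J$ defined over $\R$. (For $\mathfrak m=0$ it is the Jacobian.) For a base point
$p_0\in U$, the map $\iota(p)=[p-p_0]$ is a morphism defined over $\R$ outside $\mathfrak m$. With
$g=\dim J$, the map $(p_1,\dots,p_g)\mapsto\sum\iota(p_j)$ is dominant.

The set $U^g$ is Zariski dense and is open in $\mathcal Y(\R)^g$. So the last map is a local
diffeomorphism into $J(\R)$ at some point of $U^g$. The subgroup $H\subset J(\R)$ generated by
$\iota(U)$ is therefore open, and hence closed. Since $U$ is dense in $\mathcal Y(\R)$, the group $H$
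contains $\iota(p)$ for every real $p$ outside $\mathfrak m$. The map
$p\mapsto\iota(p)+\iota(\bar p)\in J(\R)$, where $\bar p$ is the complex conjugate point, is
continuous on the connected set $\mathcal Y(\C)\setminus\mathfrak m$ and vanishes at $p_0$. So it also
takes values in $H$.

Consequently, the divisor of $\mathfrak c$ plus a suitable integer combination $\sum n_jp_j$ of points
of $U$ is the divisor of a function $\xi\equiv1$ modulo $\mathfrak m$. This divisor is real, so $\xi$
is a constant multiple of its conjugate. Hence $\xi$ is real, after rescaling if $\mathfrak m=0$. We
obtain $\xi\mathcal O=\mathfrak c\prod\mathfrak p_j^{n_j}$, where $\mathfrak p_j$ is the ideal of
$p_j=(s_j,y_j)$. Negative exponents are removed by the relation
$(s-s_j)\mathcal O=\mathfrak p_j\mathfrak p_j'$, where $\mathfrak p'_j$ is the ideal of
$(s_j,-y_j)\in U$.
\end{proof}

\end{document}
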